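\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\Fe}{F_{\rm e}}
\newcommand{\Fp}{F_{\rm p}}
\newcommand{\rh}{\varrho}
\newcommand{\pt}{\partial_t}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\Sym}{{\rm Sym}_0}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1}.}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
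\begin{document}

\noindent{\LARGE\bf Rate-independent elastoplasticity at finite strains,\\[.3em]
its dynamics, and existence of weak solutions\\[.3em] without gradient terms}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The dynamics of a three-dimensional compressible solid with the multiplicative
decomposition $F=\Fe\Fp$, a rate-independent flow rule, and linear Kelvin--Voigt
viscosity is treated in Eulerian coordinates. Weak solutions are shown to exist
globally in time for arbitrarily large data of finite energy. The model contains
no gradient of plastic variables, no second-grade or multipolar term, and no
stress diffusion. Each solution constructed is generated by an almost everywhere
injective motion whose approximate gradient is $\Fe\Fp$. The elastic distortion
is first transported exactly by a Lipschitz velocity field. This regularization
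is then removed by a matrix-valued effective-flux identity and a comparison
function from the theory of oblique reflection. The examples include
Mooney--Rivlin materials with the von Mises or Tresca criterion, bounded
hardening, and anisotropic crystals with a smoothed Schmid law.

\medskip\noindent{\bf Mathematics Subject Classification.} 35Q74, 35Q49, 35D30, 74C15, 74H20.

\medskip\noindent{\bf Keywords.} Finite-strain plasticity, simple materials, Eulerian
formulation, propagation of compactness, weak solutions.
\end{abstract}

\section{Introduction}

Plasticity at finite strains is usually modelled by the Kr\"oner--Lee
decomposition $F=\Fe\Fp$ of the deformation gradient, together with a
rate-independent flow rule for $\Fp$. It is a long-standing problem to solve the
resulting evolution in several space dimensions without adding higher gradients
to the model. Neither factor is a gradient, the energy gives no compactness for
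them, and they enter the equations nonlinearly. In incremental problems,
oscillations do occur \cite{CHM}.

In the {\it Lagrangian description}, compactness is mostly built into the stored
energy. A term with $\nabla\Fp$ is used for energetic solutions in \cite{MaM} and
for viscoplasticity in \cite{MRS}. The recent existence result in \cite{FKMV} uses
a plastic gradient and a second gradient of the deformation. Another option is to
require that $\Fp$ be a gradient, which excludes dislocations \cite{KMS}.

In the {\it Eulerian description}, $\Fp$ can be eliminated and $\Fe$ is transported
by the velocity. For thermo-viscoelastic solids, Roub\'\i\v cek \cite{R} showed that
a multipolar viscosity makes the velocity Lipschitz in space, so that the transport
equations can be solved exactly and singular nonconvex energies become tractable.
The plastic models in \cite{R2,RT} use this viscosity and also a gradient of the
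plastic distortion rate. For related models with an objective stress rate and a
yield constraint, weak solutions are known in the presence of stress diffusion
\cite{EHM,E}, and energy-variational solutions in its absence \cite{EHL}.
Several incompressible viscoelastic fluids have been treated without diffusion
\cite{LM,M,BLW}. The nonsmooth flow rule is identified in \cite{EHL} as the obstacle
to using that theory for plasticity.

Here the problem is solved for the dynamics of a compressible solid with the usual
linear Kelvin--Voigt viscosity. The main features of the result are:
\begin{itemize}\itemsep0pt
\item[---] The material is {\it simple}: all gradient terms mentioned above are absent.
\item[---] The stored energy is {\it frame indifferent}, {\it nonconvex}, and blows up as
$\det\Fe\to0$. Plastic flow is exactly isochoric.
\item[---] The flow rule is {\it rate independent} and holds almost everywhere. Hardening
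is not needed. Yield surfaces with corners are admitted for isotropic elasticity,
and anisotropy and plastic spin are admitted for smooth yield surfaces.
\item[---] The data and the time horizon are arbitrary, the initial elastic distortion is
only measurable, and no defect measure appears in the equations.
\item[---] An underlying {\it injective motion} and the decomposition $F=\Fe\Fp$ are recovered.
\end{itemize}
The viscosity may be arbitrarily small but must be positive. We do not treat the
inviscid problem, uniqueness, or unbounded hardening, and we do not exclude the
opening of voids.

From \cite{R} we take the formulation in rates and the idea of solving the
transport-and-evolution equation exactly along a Lipschitz velocity, with a cut-off
that later turns out to be inactive. Here the Lipschitz velocity belongs only to the
approximation. Its removal builds on the effective viscous flux of Lions \cite{L},
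cf.\ also \cite{F,BFM}, and on the propagation of defects along the flow as in
\cite{LM,M}. The flux identity is linear in $\nabla v$ and says nothing about the
plastic rate, which depends on $\nabla v$ nonlinearly. We therefore measure the
oscillations by a function which plastic flow cannot increase. Its construction is
adapted from the work of Lions and Sznitman on reflected diffusions \cite{LS}. The
recovery of the motion follows ideas from \cite{ALM,CD,BCD}.

The main notation is collected in Table~1.
\begin{center}\small
\begin{tabular}{|ll|ll|}\hline
$\rh$ & mass density & $L$ & plastic distortion rate\\
$v$, $e(v)$ & velocity, $\sym\nabla v$ & $\ell=(L,\beta)$ & generalized plastic rate\\
$Z$ & isochoric part of $\Fe$ & $m(z)$ & generalized Mandel stress\\
$z=(Z,\alpha)$ & state, with hardening variable & $K$ & elastic domain\\
$w(z)$ & isochoric stored energy & $N_K$, $\sigma_K$ & normal cone, support function\\
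$\tau(z)$ & deviatoric Kirchhoff stress & $\Sym$ & symmetric trace-free matrices\\\hline
\end{tabular}\\[.4em]
{\sl Table 1.} Basic notation.
\end{center}

Section~\ref{s2} presents the model and its energetics. The existence theorem is
stated and proved in Section~\ref{s3}, and its assumptions are verified for specific
materials in Section~\ref{s4}. Two facts on transport by Sobolev velocity fields are
deferred to the Appendix, Section~\ref{s5}.

\section{The elastoplastic model and its energetics}\label{s2}

\subsection{Multiplicative kinematics and mass transport}

Let $\Omega\subset\R^3$, $I=(0,T)$, and $Q=I\times\Omega$. A dot denotes the
convective derivative $\pt+v\cdot\nabla$. The deformation gradient satisfies
$\dot F=(\nabla v)F$. If $F=\Fe\Fp$ and the plastic distortion rate
$L=\dot F_{\rm p}\Fp^{-1}$ is trace free, then $\dot F_{\rm e}=(\nabla v)\Fe-\Fe L$.
We normalize the density of the relaxed material to 1, so that $\rh=1/\det\Fe$,
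and put $Z=\rh^{1/3}\Fe$. Then $\det Z=1$ and
\[
\dot\rh=-\rh\dv v,\qquad \dot Z=(\dev\nabla v)Z-ZL .
\]
The rate $L$ ranges over a fixed linear space $\LL$ of trace-free matrices. The choice
$\LL=\Sym$ means zero plastic spin. We also allow hardening variables $\alpha\in\R^k$
with $\dot\alpha=-\beta$; perfect plasticity is the case $k=0$. Put
$z=(Z,\alpha)\in\R^N$ with $N=9+k$, and $\ell=(L,\beta)\in Y:=\LL\times\R^k$. Define linear
maps $A(z):\R^{3\times3}\to\R^N$ and $U(z):Y\to\R^N$ by
\[
A(z)\xi=\big((\dev\xi)Z,0\big),\qquad U(z)\ell=(ZL,\beta).
\]

\subsection{Stored energy, viscosity, and the flow rule}

With $J=\det\Fe$, the stored energy per unit mass is
\[
\varphi(\Fe,\alpha)=p_0\Big(J+\frac{J^{1-\gamma}}{\gamma-1}\Big)+w\big(J^{-1/3}\Fe,\alpha\big).
\]
Its first part gives the Murnaghan equation of state $p=p_0(\rh^\gamma-1)$, in which
$\gamma$ is close to 4 for many solids. Denoting adjoints by a star, we set
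\[
\tau(z)=A(z)^*w'(z)=\dev\big(w_Z'Z^\top\big),\qquad m(z)=U(z)^*w'(z).
\]
The elastic Cauchy stress is $\rh\,\varphi'_{\Fe}\Fe^\top=-p\Id+\rh\tau(z)$. The force
$m(z)\in Y$ consists of the projection of the Mandel stress $Z^\top w_Z'$ onto $\LL$ and
of $w'_\alpha$. The viscous stress is $\DD e=2\mu\dev e+\kappa(\tr e)\Id$. For a closed
convex elastic domain $K\subset Y$ and an acceleration $g$, the system reads
\begin{subequations}\label{sys}
\begin{align}
&\pt\rh+\dv(\rh v)=0,\label{sys-a}\\
&\pt(\rh v)+\dv(\rh v\otimes v)=\dv\big(\DD e(v)+\rh\tau(z)-p_0\rh^\gamma\Id\big)+\rh g,\label{sys-b}\\
&\dot z=A(z)\nabla v-U(z)\ell,\label{sys-c}\\
&m(z)\in K,\qquad \ell\in N_K(m(z)).\label{sys-d}
\end{align}
\end{subequations}
We complete it by
\begin{equation}\label{bc}
v=0\ \text{ on }I\times\partial\Omega,\qquad(\rh,\rh v,z)|_{t=0}=(\rh_0,\rh_0v_0,z_0).
\end{equation}
Since $N_K$ is a cone, (\ref{sys}c,d) is invariant under rescaling of time.

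\subsection{Energetics behind the system \eqref{sys}--\eqref{bc}}

The flow rule gives $m(z)\cdot\ell=\sigma_K(\ell)$. Hence \eqref{sys-c} implies that the
convective derivative of $w(z)$ is $\tau(z):\nabla v-\sigma_K(\ell)$. Let
\[
\mathcal E(\rh,v)=\int_\Omega\frac\rh2|v|^2+\frac{p_0\rh^\gamma}{\gamma-1}\,dx .
\]
Testing \eqref{sys-b} by $v$ leads formally to equality in
\begin{equation}\label{energy}
\Big[\mathcal E(\rh,v)+\int_\Omega\rh w(z)\,dx\Big]_0^t
+\int_0^t\!\!\int_\Omega\DD e(v):e(v)+\rh\,\sigma_K(\ell)\,dx\,dt
\le\int_0^t\!\!\int_\Omega\rh g\cdot v\,dx\,dt .
\end{equation}

\section{The analysis -- weak solutions of \eqref{sys}}\label{s3}

\subsection{Weak solutions and the main existence result}

The letters $c,C$ denote generic positive constants, and $C_{\rm w}$ denotes weak
continuity in time. We use the tangent modulus $H(z)=m'(z)U(z):Y\to Y$, for which
\begin{equation}\label{H}
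\ell_2\cdot H(z)\ell_1=w''(z)[U(z)\ell_1,U(z)\ell_2]+(Z^\top w_Z'):(L_1L_2).
\end{equation}
For some open set $\mathcal O\subset{\rm GL}^+(3)\times\R^k$, which may be the whole of it, we assume:
\begin{subequations}\label{ass}
\begin{align}
&\Omega\text{ is a smooth bounded domain},\quad\gamma>3,\quad p_0>0,\quad\mu>0,\quad\kappa\ge0,\\
&w\in C^3({\rm GL}^+(3)\times\R^k),\quad w(RZ,\alpha)=w(Z,\alpha)\ \text{ for all }R\in{\rm SO}(3),\\
&K\subset Y\text{ is closed and convex},\quad0\in{\rm int}\,K,\\
&\cZ:=\{z\in\mathcal O;\ \det Z=1,\ m(z)\in K\}\text{ is compact},\\
&g\in L^\infty(Q),\quad0\le\rh_0\in L^\gamma(\Omega),\quad\rh_0|v_0|^2\in L^1(\Omega),
\quad z_0:\Omega\to\cZ\text{ is measurable},
\end{align}
\end{subequations}
together with one of the following two conditions:
\begin{itemize}\itemsep0pt
\item[(A)] $H(z)$ is symmetric and positive definite for every $z\in\cZ$;
\item[(B)] $\partial K$ is of class $C^2$, and $\ell\cdot H(z)\ell>0$ whenever $z\in\cZ$ and
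$0\ne\ell\in N_K(m(z))$.
\end{itemize}
The positivity says that plastic flow at fixed total strain relaxes the stress which drives it.

\begin{definition}[Weak solutions]\label{def}
Let $0\le\rh\in L^\infty(I;L^\gamma(\Omega))$, $v\in L^2(I;H_0^1(\Omega;\R^3))$ with
$\rh|v|^2\in L^\infty(I;L^1(\Omega))$, let $z:Q\to\cZ$ be measurable, and let $\ell\in L^2(Q;Y)$.
We call $(\rh,v,z,\ell)$ a weak solution of \eqref{sys}--\eqref{bc} if \eqref{sys-d} holds
a.e.\ in $Q$ and
\begin{subequations}
\begin{align}
&\int_Q\rh v\cdot\pt\tilde v+\big(\rh v\otimes v-\DD e(v)-\rh\tau(z)+p_0\rh^\gamma\Id\big):\nabla\tilde v
+\rh g\cdot\tilde v=-\int_\Omega\rh_0v_0\cdot\tilde v(0),\label{w-a}\\
&\int_Q\rh b(z)(\pt\eta+v\cdot\nabla\eta)+\rh b'(z)\cdot\big(A(z)\nabla v-U(z)\ell\big)\eta
=-\int_\Omega\rh_0b(z_0)\eta(0)\label{w-b}
\end{align}
\end{subequations}
for all $\tilde v\in C_c^\infty([0,T)\times\Omega;\R^3)$, $\eta\in C_c^\infty([0,T)\times\R^3)$, and
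$b\in C^1(\R^N)$.
\end{definition}

The choice $b=1$ gives \eqref{sys-a}, and linear $b$ gives the conservative form of \eqref{sys-c}.

\begin{theorem}[Existence of weak solutions]\label{thm}
Let $T>0$ be arbitrary, and let \eqref{ass} and either {\rm(A)} or {\rm(B)} hold. Then:
\begin{itemize}
\item[\rm(i)] There is a weak solution, with $\rh\in C_{\rm w}([0,T];L^\gamma(\Omega))\cap L^s(Q)$
for some $s>\gamma+1$.
\item[\rm(ii)] It satisfies \eqref{energy} for a.a.\ $t\in I$, and $|\ell|\le C|\dev e(v)|$ a.e.\ in $Q$.
\item[\rm(iii)] There are a set $E$ of full measure in $\{\rh_0>0\}$ and a motion
$y:[0,T]\times E\to\overline\Omega$, absolutely continuous in $t$, with $y(0,X)=X$ and
$\pt y=v(t,y)$. For every $t$, the map $y(t,\cdot)$ is injective, pushes $\rh_0\,dX$ forward to
$\rh(t)\,dx$, and has an approximate gradient with $\det\nabla y>0$. Moreover
$\nabla y=\Fe\Fp$, where both factors are absolutely continuous in $t$ and
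\[
\Fe=(\rh^{-1/3}Z)(t,y),\qquad\pt\Fp=L(t,y)\Fp\qquad\text{for a.a.\ }(t,X).
\]
\end{itemize}
\end{theorem}

\begin{remark}[{\sl Voids}]
As in the theory of compressible fluids, the set $\{\rh=0\}$ behaves as a massless viscous
medium, and the values of $z$ there are irrelevant. The body may initially occupy only a part of
$\Omega$. No Sobolev regularity of $y$ is claimed.
\end{remark}

\subsection{Formal estimates and a comparison function}

The energy balance bounds $\rh$ and $v$ in the spaces of Definition~\ref{def}, and the yield
condition bounds $z$. Differentiating $m(z)$ along a trajectory gives formally
$|\ell|\le C|\nabla v|$. No spatial derivative of $z$ is controlled, so compactness of $z$ has
to be inherited from the initial data. Oscillations will be measured by the following function.
Property \eqref{psi-c} is needed without any error term, because we will have no information
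on the correlation of $|\ell|$ with $z$.

\begin{lemma}[Comparison function]\label{lem-psi}
There is $\psi\in C^1(\R^N\times\R^N)$ with $\psi(z,z')=\psi(z',z)$ such that, for all
$z,z'\in\cZ$, $\xi\in\R^{3\times3}$, and $\ell\in N_K(m(z))$,
\begin{subequations}
\begin{align}
&c|z-z'|^2\le\psi(z,z')\le C|z-z'|^2,\qquad|\partial_z\psi(z,z')|\le C|z-z'|,\label{psi-a}\\
&\big|\partial_z\psi(z,z')\cdot A(z)\xi+\partial_{z'}\psi(z,z')\cdot A(z')\xi\big|\le C|\xi|\,|z-z'|^2,\label{psi-b}\\
&\partial_z\psi(z,z')\cdot U(z)\ell\ge0 .\label{psi-c}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
We first find a $C^1$ field $\Gamma$ of symmetric positive definite $N\times N$ matrices near $\cZ$ with
\begin{equation}\label{Gamma}
\Gamma(z)U(z)\ell=m'(z)^*\ell\qquad\text{for }z\in\cZ,\ \ell\in N_K(m(z)).
\end{equation}
Let $U_1,V_1$ be linear maps from a Euclidean space into $\R^N$ such that $H_1=V_1^*U_1$ is
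symmetric and positive definite. Then
\[
\Gamma=V_1H_1^{-1}V_1^*+\big(\Id-U_1(U_1^*U_1)^{-1}U_1^*\big)
\]
is a sum of two positive semidefinite matrices, and $\Gamma U_1=V_1$. A null vector of $\Gamma$
lies in the range of $U_1$ and in the kernel of $V_1^*$, so it is zero. In case (A) we take
$U_1=U(z)$ and $V_1=m'(z)^*$. In case (B) let $\mathbf n$ be a $C^1$ extension of the outer normal of
$K$, and take the columns $U_1=U(z)\mathbf n(m(z))$ and $V_1=m'(z)^*\mathbf n(m(z))$. This defines
$\Gamma$ near the compact set $\{z\in\cZ;\ m(z)\in\partial K\}$. At the other points of $\cZ$ the
normal cone is $\{0\}$, and we pass to $\Gamma=\Id$ by a cut-off.

Near $\cZ\times\cZ$ put
\[
\psi_0(z,z')=\big(\Gamma(z)+\Gamma(z')\big)(z-z')\cdot(z-z'),\qquad\psi=e^{\Lambda(w(z)+w(z'))}\psi_0,
\]
and extend $\psi$ by a symmetric cut-off. Then \eqref{psi-a} is clear. Also
$\partial_z\psi+\partial_{z'}\psi=O(|z-z'|^2)$, which gives \eqref{psi-b} because $A$ is Lipschitz.
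By \eqref{Gamma}, Taylor's formula, and $m(z')\in K$,
\begin{align*}
\partial_z\psi_0\cdot U(z)\ell&\ge4\ell\cdot m'(z)(z-z')-C|\ell||z-z'|^2\\
&\ge4\ell\cdot\big(m(z)-m(z')\big)-C|\ell||z-z'|^2\ge-C|\ell||z-z'|^2 .
\end{align*}
On the other hand, $w'(z)\cdot U(z)\ell=\sigma_K(\ell)\ge c|\ell|$ since $0\in{\rm int}\,K$. Thus
\[
e^{-\Lambda(w(z)+w(z'))}\partial_z\psi\cdot U(z)\ell\ge(c\Lambda-C)|\ell||z-z'|^2
\]
with $c,C$ independent of $\Lambda>0$. It remains to fix $\Lambda$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

The proof has eight steps. Densities and velocities are extended by zero outside $\Omega$, and
$z_0$ is extended by a fixed element of $\cZ$.

\step{Step 1: a regularization}
Let $\Pi$ be the projection onto $K$, and $\delta(z)=|m(z)-\Pi m(z)|$. Since $\cZ$ is compact and
$N_K$ has a closed graph, either of (A), (B) gives a compact neighbourhood $\cN\subset\mathcal O$ of
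$\cZ$ such that
\begin{equation}\label{coerc}
\ell\cdot H(z)\ell\ge c|\ell|^2\qquad\text{for }z\in\cN,\ \ell\in N_K(\Pi m(z)).
\end{equation}
Fix a smooth $\chi:\R^N\to[0,1]$ supported in $\cN$ and equal to 1 near $\cZ$. Let $\omega_n$ be a
standard even mollifier in $x$ of radius $1/n$. We consider
\begin{subequations}\label{reg}
\begin{align}
&\pt\rh_n+\dv(\rh_nv_n)=0,\label{reg-a}\\
&\pt(\rh_nv_n)+\dv(\rh_nv_n\otimes v_n)=\dv\big(\DD e(v_n)+S_n-p_0\rh_n^\gamma\Id\big)+\rh_ng,\label{reg-b}\\
&\pt z_n+u_n\cdot\nabla z_n=\chi(z_n)\big(A(z_n)\nabla u_n-U(z_n)\ell_n\big)\quad\text{in }I\times\R^3\label{reg-c}
\end{align}
\end{subequations}
with the conditions \eqref{bc}, where
\[
u_n=\omega_n*v_n,\qquad\ell_n=n^4\big(m(z_n)-\Pi m(z_n)\big),\qquad
S_n(t)=\omega_n*\big(\rh_n\tau(z_n)\big)(t-T/n),
\]
and $S_n(t)=0$ for $t\le T/n$.

We use the Lions--Feireisl theorem in the form of \cite[Theorem~7.7]{NS}. For $\gamma>3/2$, initial
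density and momentum of finite energy, and a force $\rh g+f$ with $g,f\in L^\infty$, it provides a weak
solution of the barotropic Navier--Stokes system with $v\in L^2(H^1_0)$,
$\rh\in C_{\rm w}(L^\gamma)$, and $\rh v\in C_{\rm w}(L^{2\gamma/(\gamma+1)})$. The continuity equation holds
on all of $\R^3$, and the energy inequality holds from the initial time. The energy is a convex lower
semicontinuous function of $(\rh,\rh v)$. Hence the inequality holds up to every time, and the final
state is again an admissible initial state.

We solve \eqref{reg} successively on intervals of length $T/n$. On each of them $f=\dv S_n$ is
already known and bounded, so the quoted theorem gives $(\rh_n,v_n)$. Then $u_n$ is smooth in $x$, with
\begin{equation}\label{lip}
\|\nabla u_n(t)\|_{L^\infty}\le Cn^{3/2}\|\nabla v_n(t)\|_{L^2}.
\end{equation}
Its flow consists of diffeomorphisms of $\R^3$. Along each trajectory, \eqref{reg-c} is an ordinary
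differential equation whose right-hand side is Lipschitz in $z_n$ and vanishes outside $\cN$. This
defines a measurable $z_n$ with values in $\cN$. As $\dev\nabla u_n$ and $L_n$ are trace free,
$\det Z_n=1$. A change of variables shows that, for $b\in C^1(\R^N)$,
\begin{equation}\label{chain}
\pt b(z_n)+\dv(b(z_n)u_n)=b(z_n)\dv u_n+\chi(z_n)b'(z_n)\cdot\big(A(z_n)\nabla u_n-U(z_n)\ell_n\big).
\end{equation}

\step{Step 2: a-priori estimates}
Summing the energy inequalities gives
\begin{equation}\label{en-n}
\big[\mathcal E(\rh_n,v_n)\big]_0^t+\int_0^t\!\!\int_\Omega\DD e(v_n):e(v_n)
\le\int_0^t\!\!\int_\Omega\rh_ng\cdot v_n-S_n:\nabla v_n .
\end{equation}
Since $\tau$ is bounded on $\cN$ and $\gamma>2$, we have
$\int_0^t\|S_n\|_{L^2}^2\le C\int_0^t(1+\mathcal E(\rh_n,v_n))$. The Korn, Young, and Gronwall
inequalities yield
\begin{equation}\label{est}
\|\rh_n\|_{L^\infty(I;L^\gamma)}+\|S_n\|_{L^\infty(I;L^\gamma)}+\|\sqrt{\rh_n}v_n\|_{L^\infty(I;L^2)}
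+\|v_n\|_{L^2(I;H^1)}\le C .
\end{equation}
As $\frac1\gamma+\frac16<\frac12$, the momentum $\rh_nv_n$ is bounded in $L^2(Q)$.

Fix $1<\theta<\min(\gamma/2,\,2\gamma/3-1)$, which is possible because $\gamma>3$. The standard
pressure estimate \cite[Chap.~7]{NS}, in which \eqref{reg-b} is tested by the Bogovskii operator
applied to $\rh_n^\theta$ minus its mean, gives
\begin{equation}\label{bog}
\|\rh_n\|_{L^s(Q)}\le C,\qquad s:=\gamma+\theta>\gamma+1 .
\end{equation}
Indeed, the gradient of this test function is bounded in $L^\infty(I;L^2)$. The only additional
term, $S_n$, is thus estimated exactly like the viscous stress.

Next, $\ell_n\in N_K(\Pi m(z_n))$ and $\frac{n^4}2(\delta^2)'=m'^*\ell_n$ at $z_n$. By \eqref{coerc} and
Young's inequality,
\begin{equation}\label{dist}
\tfrac12n^4(\pt+u_n\cdot\nabla)\delta(z_n)^2+c\chi(z_n)|\ell_n|^2\le C|\nabla u_n|^2 .
\end{equation}
We integrate this along trajectories, using $\delta(z_0)=0$ and \eqref{lip}, and get
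$\delta(z_n)^2\le C/n$. By compactness of $\cN$, the distance of $z_n$ from $\cZ$ tends to zero
uniformly. So $\chi(z_n)=1$ for large $n$, and the cut-off is inactive. Now we integrate \eqref{dist}
over $I\times\R^3$. The convective term contributes at most
$\int\delta(z_n)|\ell_n||\dv u_n|$, and $\delta(z_n)$ is bounded. Hence
\begin{equation}\label{est-l}
\|\ell_n\|_{L^2(I\times\R^3)}\le C .
\end{equation}

\step{Step 3: weak limits}
Put $\widehat Q=(-1,T)\times\R^3$, and set $(\rh_n,v_n,z_n,\ell_n)=(\rh_0,0,z_0,0)$ for $t<0$. Then
\eqref{reg-a} and \eqref{chain} hold in $\widehat Q$. By the bounds above and the Arzel\`a--Ascoli
theorem, along a subsequence,
\begin{equation}\label{conv}
\begin{gathered}
v_n,u_n\rightharpoonup v\ \text{ in }L^2(I;H^1(\R^3)),\qquad\rh_n\to\rh\ \text{ in }C_{\rm w}([0,T];L^\gamma),\\
\rh_nv_n\to\rh v\ \text{ in }C_{\rm w}([0,T];L^{2\gamma/(\gamma+1)}),\qquad
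\rh_nv_n\otimes v_n\rightharpoonup\rh v\otimes v\ \text{ in }L^1(Q).
\end{gathered}
\end{equation}
The products are identified as usual: $L^q(\Omega)$ embeds compactly into $H^1(\Omega)^*$ for $q>6/5$,
so convergence in $C_{\rm w}([0,T];L^q)$ implies strong convergence in $L^2(I;H^1(\Omega)^*)$. The same
argument applies to $b(z_n)u_n$ and to $(\rh_n\log\rh_n)v_n$.

We may assume that $(\rh_n,z_n,\nabla u_n,\dv v_n,\ell_n)$ generates a Young measure $\nu_{t,x}$ on
$\widehat Q$. We denote its variables by $(r,\zeta,\xi,d,l)$ and integration with respect to it by
$\av{\cdot}$. Weak limits of equi-integrable Carath\'eodory functions of the sequence are given by
$\av{\cdot}$, see \cite{B}. In particular $\av r=\rh$ and $\av\xi=\nabla v$. By Step~2 and the closedness
of the graph of $N_K$,
\begin{equation}\label{supp}
\zeta\in\cZ\quad\text{and}\quad l\in N_K(m(\zeta))\qquad\nu_{t,x}\text{-a.e., for a.a.\ }(t,x).
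\end{equation}
For bounded $f$ we write $\dot f=h$ if $\pt f+\dv(fv)=h+f\dv v$ in $\widehat Q$. The limit of \eqref{chain} is
\begin{equation}\label{mean}
\av b^{\textstyle\cdot}=\big\langle b(\zeta)\tr(\xi-\nabla v)+b'(\zeta)\cdot\big(A(\zeta)\xi-U(\zeta)l\big)\big\rangle,
\end{equation}
and its right-hand side lies in $L^2(\widehat Q)$. We introduce the nonnegative quantities
\begin{gather*}
D_1=\av{r\log r}-\rh\log\rh,\qquad D_2=\iint\psi(\zeta,\zeta')\,d\nu\,d\nu',\qquad V=\av{|r-\rh|^2},\\
W=\av{(r-\rh)(r^\gamma-\rh^\gamma)},\qquad\Theta=\av{|r\tau(\zeta)-\rh\av\tau|^2},
\end{gather*}
where $\nu'$ is a copy of $\nu_{t,x}$ in the variable $\zeta'$. By \eqref{psi-a},
\begin{equation}\label{Theta}
\Theta\le CV+C\rh^2D_2 .
\end{equation}
Applying Lemma~\ref{lem-ren} to $\rh_n$ and to $\rh$, we obtain
\begin{equation}\label{D1}
\pt D_1+\dv(D_1v)=-\av{(r-\rh)d}\qquad\text{in }\widehat Q .
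\end{equation}

\step{Step 4: the effective viscous flux}
For a compactly supported matrix field $B$ on $\R^3$, let $\phi=\cG B$ be the decaying solution of
$\dv\DD e(\phi)=\dv B$. The operators $\partial_i\cG$ are Fourier multipliers, homogeneous of degree 0
and smooth away from the origin. They are bounded on $L^q(\R^3)$ for $1<q<\infty$, and $\cG$ maps
$L^q(\Omega)$ into $W^{1,q}(\Omega)$. For scalar $f$,
\begin{equation}\label{trace}
\dv\cG(f\Id)=f/\mu_1,\qquad\mu_1:=\kappa+\tfrac43\mu .
\end{equation}
Put $\Sigma_n=S_n-p_0\rh_n^\gamma\Id$. By \eqref{bog}, it is bounded in $L^{s'}(Q)$.

\begin{lemma}[Flux identity]\label{lem-flux}
Let $B_n:Q\to\R^{3\times3}$ be bounded in $L^\infty(I;L^\gamma)\cap L^s(Q)$, converge weakly to $\bar B$, and satisfy
\[
\pt B_n+\textstyle\sum_i\partial_i(v_{n,i}B_n)=f_n+\sum_i\partial_ih_{n,i}\quad\text{in }Q,
\]
where $f_n$ is bounded in $L^2(Q)$ and $h_{n,i}\to0$ in $L^2(Q)$. Let $\eta\in C_c^\infty(Q)$ and
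$\widetilde B_n=\eta(B_n-\bar B)$. Then, for every $\Sigma\in L^{s'}(Q;\R^{3\times3})$,
\[
\int_Q\eta\widetilde B_n:\nabla v_n+\eta(\Sigma_n-\Sigma):\nabla\cG\widetilde B_n\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Since $\nabla\cG\widetilde B_n\rightharpoonup0$ in $L^s(Q)$, we may take $\Sigma=0$. The products
$v_{n,i}B_n$ are bounded in $L^2(Q)$. The equation then gives $B_n\to\bar B$ in
$C_{\rm w}([0,T];L^\gamma)$, and so $v_{n,i}B_n\rightharpoonup v_i\bar B$ in $L^2(Q)$. We subtract the limit
equation and multiply by $\eta$ to get
\[
\pt\widetilde B_n+\sum_i\partial_i(v_{n,i}\widetilde B_n)=\widetilde f_n+\sum_i\partial_i\widetilde h_{n,i},
\qquad\widetilde h_{n,i}=\eta h_{n,i}-\eta(v_{n,i}-v_i)\bar B,
\]
with $\widetilde f_n\rightharpoonup0$ in $L^2(Q)$. Let $\phi_n=\cG\widetilde B_n$. As $\gamma>3$, we have
$\phi_n\to0$ uniformly on $Q$. Moreover,
\begin{equation}\label{three}
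\pt\phi_n+(v_n\cdot\nabla)\phi_n=\sum_i[v_{n,i},\partial_i\cG]\widetilde B_n+\cG\widetilde f_n
+\sum_i\partial_i\cG\widetilde h_{n,i}.
\end{equation}
The function $\eta\phi_n$ has its time derivative in $L^2(Q)$ and its gradient in
$L^\infty(I;L^\gamma)\cap L^s(Q)$. Since $\rh_nv_n\in L^2(Q)$ and $\rh_nv_n\otimes v_n\in L^1(I;L^{\gamma'})$, it is
an admissible test function in \eqref{reg-b}. All terms containing the undifferentiated $\phi_n$ tend to zero.

We claim that the inertial term also tends to zero. For this we multiply the three terms on the
right of \eqref{three} by $\eta\rh_nv_n$ and integrate.

The first term tends to zero strongly in $L^2(Q)$. To see this, let $q=2\gamma/(\gamma-2)<6$. Then
$\|[a,\partial_i\cG]B\|_{L^2(\Omega)}\le C\|a\|_{L^q}\|B\|_{L^\gamma}$. For $a\in C_c^\infty(\Omega)$ the commutator has a
kernel bounded by $C|x-x'|^{-2}$, so it is compact on $L^2(\Omega)$. The unit ball of $H^1_0(\Omega)$ is
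precompact in $L^q(\Omega)$, and $\widetilde B_n\to0$ in $C_{\rm w}([0,T];L^\gamma)$. A finite covering of that
ball therefore gives
\[
\sup_{t\in I}\ \sup_{\|a\|_{H^1_0}\le1}\big\|[a,\partial_i\cG]\widetilde B_n(t)\big\|_{L^2(\Omega)}\to0,
\]
and we use the bound on $v_n$ in \eqref{est}.

The second term tends to zero weakly in $L^2(I;H^1(\Omega))$, while $\eta\rh_nv_n$ converges strongly
in the dual space.

In the third term, the part with $h_{n,i}$ tends to zero in $L^2(Q)$. In the other part we replace
$\bar B$ by a bounded truncation $\bar B^R$. The error is at most
$C\|\bar B-\bar B^R\|_{L^\infty(I;L^3)}$, which tends to zero as $R\to\infty$ because $\gamma>3$. What remains is
\[
\sum_i\int_Q(v_{n,i}-v_i)\ \eta\bar B^R:(\partial_i\cG)^*(\eta\rh_nv_n).
\]
By \eqref{conv}, the second factor converges weakly in $L^{2\gamma/(\gamma+1)}(\Omega)$ for a.a.\ $t$, with a
uniform bound. It thus converges strongly in $L^2(I;H^{-1}(\Omega))$, and the integral tends to zero.
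This proves the claim.

Finally, we use the symmetry of $\DD$ and the definition of $\cG$. The terms with derivatives of $\eta$
tend to zero, if necessary after moving a derivative off $\phi_n$. So
\[
\int_Q\DD e(v_n):\nabla(\eta\phi_n)=\int_Q\DD e(\phi_n):\nabla(\eta v_n)+o(1)
=\int_Q\eta\widetilde B_n:\nabla v_n+o(1).
\]
The remaining term of \eqref{reg-b} is $\int_Q\eta\Sigma_n:\nabla\phi_n$, and the lemma follows.
\end{proof}

\step{Step 5: pointwise estimates of correlations}
We prove that, for a.a.\ $(t,x)\in Q$,
\begin{equation}\label{cor1}
-\av{(r-\rh)d}\le-\frac{p_0}{\mu_1}W+CV^{1/2}\Theta^{1/2},
\end{equation}
and that, simultaneously for all $B\in C(\cZ;\R^{3\times3})$,
\begin{equation}\label{cor2}
\big|\av{B(\zeta):(\xi-\nabla v)}\big|\le C\av{|B|^2}^{\frac12}\big(\Theta+(1+\rh)^{\gamma-1}W\big)^{\frac12}
+C\av{|B|^{\gamma+1}}^{\frac1{\gamma+1}}W^{\frac\gamma{\gamma+1}} .
\end{equation}
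We use Lemma~\ref{lem-flux} with $\Sigma=\rh\av\tau-p_0\rh^\gamma\Id$ and $\eta\ge0$. The mollification and the
delay in $S_n$ are contractions in $L^2$. They converge strongly to the identity, and their commutators with
$\eta$ tend to zero in norm. Hence
\begin{equation}\label{S}
\limsup_n\big\|\eta(S_n-\rh\av\tau)\big\|_{L^2(Q)}^2\le\int_Q\eta^2\Theta .
\end{equation}

First take $B_n=\rh_n\Id$, with $f_n=0$ and $h_{n,i}=0$. By \eqref{trace}, \eqref{S}, and the
equi-integrability given by \eqref{bog},
\[
\Big|\int_Q\eta^2\Big(\av{(r-\rh)d}-\frac{p_0}{\mu_1}W\Big)\Big|
\le C\Big(\int_Q\eta^2V\Big)^{1/2}\Big(\int_Q\eta^2\Theta\Big)^{1/2}.
\]
Let $\eta$ run through rescalings of a fixed bump function shrinking to a Lebesgue point. This gives \eqref{cor1}.

Next let $B$ be a polynomial and take $B_n=\omega_n*B(z_n)$, so that $\bar B=\av B$. By \eqref{chain} and
\eqref{est-l}, the equation in Lemma~\ref{lem-flux} holds with $f_n$ bounded in $L^2(Q)$ and with
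\[
h_{n,i}(x)=\iint\omega_n(x')\omega_n(x'')B(z_n(x-x'))\big(v_{n,i}(x)-v_{n,i}(x-x'-x'')\big)\,dx'dx''.
\]
Thus $\|h_{n,i}\|_{L^2(Q)}\le C/n$. Moving the mollifier onto $\nabla v_n$, we find
\[
\int_Q\eta\widetilde B_n:\nabla v_n\to\int_Q\eta^2\av{B:(\xi-\nabla v)},\qquad
\limsup_n\|\widetilde B_n\|_{L^j(Q)}\le2\Big(\int_Q\eta^j\av{|B|^j}\Big)^{1/j}
\]
for $j=2$ and $j=\gamma+1$. For $R\in\mathbb N$ we split $r^\gamma-\rh^\gamma=P_1+P_2$, where
\[
P_1=\min(r,R)^\gamma-\min(\rh,R)^\gamma,\qquad P_2=(r^\gamma-R^\gamma)^+-(\rh^\gamma-R^\gamma)^+ .
\]
Let $q=(\gamma+1)/\gamma$. We estimate the parts of $\Sigma_n-\Sigma$ given by $S_n$ and $P_1$ in $L^2$, and the
part given by $P_2$ in $L^q$. The latter is legitimate by \eqref{bog}. Shrinking $\eta$ as before, we get a.e.
\begin{equation}\label{cor3}
\big|\av{B:(\xi-\nabla v)}\big|\le C\av{|B|^2}^{\frac12}\big(\Theta+\av{P_1^2}\big)^{\frac12}
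+C\av{|B|^{\gamma+1}}^{\frac1{\gamma+1}}\av{|P_2|^q}^{\frac1q},
\end{equation}
with $C$ independent of $B$ and $R$. Outside a single null set, \eqref{cor3} holds for all $R\in\mathbb N$ and
all polynomials with rational coefficients, and hence for all continuous $B$ on $\cZ$. At a given point we
may therefore choose $R$ with $2\rh\le R\le2\rh+1$. Then
\[
P_1^2\le\gamma R^{\gamma-1}(r-\rh)(r^\gamma-\rh^\gamma),\qquad
|P_2|^q\le r^{\gamma+1}\mathbf 1_{\{r\ge R\}}\le4(r-\rh)(r^\gamma-\rh^\gamma),
\]
and \eqref{cor2} follows.

\step{Step 6: propagation of compactness}
Let $\Psi(\zeta)=\int\psi(\zeta,\zeta')\,d\nu'$, which depends also on $(t,x)$. We claim that
\begin{equation}\label{D2}
\dot D_2=2\big\langle\Psi(\zeta)\tr(\xi-\nabla v)+\Psi'(\zeta)\cdot\big(A(\zeta)\xi-U(\zeta)l\big)\big\rangle\in L^2(\widehat Q).
\end{equation}
If $\psi$ were a symmetric polynomial, then $D_2$ would be a finite sum of products $\av{b_1}\av{b_2}$, and
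\eqref{D2} would follow from \eqref{mean} and Lemma~\ref{lem-ren}. Both sides pass to the limit under
$C^1$ approximation of $\psi$ on a ball containing $\cZ\times\cZ$, which proves the claim.

With $B(\zeta)=\Psi(\zeta)\Id+A(\zeta)^*\Psi'(\zeta)$, we rewrite \eqref{D2} as
\[
\dot D_2=2\av{B:(\xi-\nabla v)}+2\av{\Psi'\cdot A\nabla v}-2\av{\Psi'\cdot Ul}.
\]
The last term is nonpositive by \eqref{psi-c} and \eqref{supp}. The middle term is at most
$C|\nabla v|D_2$ by the symmetry of $\psi$ and \eqref{psi-b}. By \eqref{psi-a} we have
$|B(\zeta)|\le C\int|\zeta-\zeta'|\,d\nu'\le C$, so $\av{|B|^2}+\av{|B|^{\gamma+1}}\le CD_2$. We apply \eqref{cor2} to this
$B$ and multiply by $\rh$. By \eqref{Theta} and Young's inequality, for every $\varepsilon>0$,
\begin{align}
\rh\dot D_2&\le C\rh|\nabla v|D_2+C\rh D_2^{\frac12}\big(\Theta+(1+\rh)^{\gamma-1}W\big)^{\frac12}
+C\rh D_2^{\frac1{\gamma+1}}W^{\frac\gamma{\gamma+1}}\nonumber\\
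&\le\varepsilon W+CV+C_\varepsilon\big(1+|\nabla v|+\rh^\gamma\big)\rh D_2 .\label{D2est}
\end{align}
Likewise, \eqref{cor1} and \eqref{Theta} give
\begin{equation}\label{D1est}
-\av{(r-\rh)d}\le-\frac{p_0}{\mu_1}W+CV+C\rh^2D_2 .
\end{equation}
Where $\rh=0$, we have $r=0$ $\nu$-a.e., and $V=W=D_1=0$. Where $\rh>0$, put $\bar r=\max(r,\rh)$. Then
\[
(r-\rh)(r^\gamma-\rh^\gamma)\ge\bar r^{\gamma-1}|r-\rh|^2,\qquad
r\log r-\rh\log\rh-(1+\log\rh)(r-\rh)\ge\frac{|r-\rh|^2}{2\bar r}.
\]
Since $1\le\varepsilon\bar r^{\gamma-1}+C_\varepsilon/\bar r$, it follows that
\begin{equation}\label{V}
V\le\varepsilon W+C_\varepsilon D_1 .
\end{equation}

Let $D=D_1+\rh D_2\in L^2(\widehat Q)$. By \eqref{D1}, \eqref{D2}, and Lemma~\ref{lem-ren},
\[
\pt D+\dv(Dv)=h:=-\av{(r-\rh)d}+\rh\dot D_2\in L^1(\widehat Q).
\]
Both $D$ and $h$ vanish a.e.\ outside $Q$. We add \eqref{D2est} and \eqref{D1est}, use \eqref{V}, and
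choose $\varepsilon$ so small that all multiples of $W$ are absorbed. This gives
\[
h\le aD\quad\text{a.e.\ in }Q,\qquad a:=C(1+|\nabla v|+\rh^\gamma).
\]
By \eqref{est} and \eqref{bog}, $\rh a\in L^1(Q)$. Lemma~\ref{lem-gron} now shows that $D=0$ a.e.\ on
$\{\rh>0\}$. Thus the $r$-marginal of $\nu_{t,x}$ is a Dirac mass a.e.\ in $Q$, and its $\zeta$-marginal is a
Dirac mass, at a point $z(t,x)\in\cZ$, a.e.\ on $\{\rh>0\}$. Equivalently,
\begin{equation}\label{strong}
\rh_n\to\rh\ \text{ in measure on }Q,\qquad z_n\to z\ \text{ in measure on }\{\rh>0\}.
\end{equation}

\step{Step 7: limit passage and the energy inequality}
On $\{\rh>0\}$ put $\ell=\av l$. On $\{\rh=0\}$ put $\ell=0$ and let $z$ be a fixed element of $\cZ$. Normal
cones are closed and convex, so \eqref{supp} implies \eqref{sys-d}. Also $\ell\in L^2(Q;Y)$ by \eqref{est-l}.

By \eqref{strong} and \eqref{bog}, $\rh_n^\gamma\to\rh^\gamma$ in $L^1(Q)$ and $\rh_n\tau(z_n)\to\rh\tau(z)$ in $L^2(Q)$.
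Hence $S_n\to\rh\tau(z)$ in $L^2(Q)$. Together with \eqref{conv}, this gives \eqref{w-a}. By
Lemma~\ref{lem-ren} we may multiply \eqref{mean} by $\rh$. As $\zeta=z$ on $\{\rh>0\}$, the result is
\eqref{w-b}, including the initial condition. This proves (i).

By weak lower semicontinuity and the strong convergence of $S_n$, the inequality \eqref{en-n} passes to the
limit for a.a.\ $t$, with $\rh\tau(z)$ in place of $S_n$. The identity \eqref{w-b} with $b=w$ near $\cZ$ gives
\[
\Big[\int_\Omega\rh w(z)\Big]_0^t=\int_0^t\!\!\int_\Omega\rh\tau(z):\nabla v-\rh\,\sigma_K(\ell)\qquad\text{for a.a.\ }t.
\]
The sum of the two is \eqref{energy}.

\step{Step 8: the motion and the multiplicative decomposition}
Let $G(t,\cdot)$ be the Hardy--Littlewood maximal function of $|\nabla v(t,\cdot)|$, so that
$G\in L^2(I\times\R^3)$. We fix Borel representatives and recall standard pointwise properties of Sobolev
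functions, cf.\ \cite{CD,EG}. There is a set $\mathcal S\subset I\times\R^3$ of full measure on which
$|\nabla v|\le G$ and such that, for $(t,x),(t,x')\in\mathcal S$,
\begin{gather}
|v(t,x)-v(t,x')|\le C|x-x'|\big(G(t,x)+G(t,x')\big),\label{max}\\
R_\epsilon(t,x):=\epsilon^{-4}\int_{|x''-x|<\epsilon}\big|v(t,x'')-v(t,x)-\nabla v(t,x)(x''-x)\big|\,dx''\le CG(t,x),\label{rem}
\end{gather}
and $R_\epsilon(t,x)\to0$ as $\epsilon\to0$.

By \eqref{w-b}, the measures $({\rm id},z(t))_\#(\rh(t)\,dx)$ on $\R^3\times\R^N$ solve the continuity
equation with the velocity $(v,\,A(z)\nabla v-U(z)\ell)$. This velocity is integrable with respect to them with a
power larger than 1. By the superposition principle \cite[Lemma~8.1.2, Theorem~8.2.1]{AGS}, they are, for
$t=0$ and a.a.\ $t$, the time marginals of a finite measure concentrated on absolutely continuous integral curves
$(x(\cdot),\zeta(\cdot))$ of this velocity. By weak continuity, $x(t)$ is distributed as $\rh(t)\,dx$ for every $t$.
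By Fubini's theorem, almost every curve satisfies $(t,x(t))\in\mathcal S$ and $\zeta(t)=z(t,x(t))$ for a.a.\ $t$, and
\[
\lambda(x):=\int_0^TG(t,x(t))\,dt<\infty,
\]
because $\rh G\in L^1$. For two such curves, \eqref{max} and Gronwall's inequality in both time directions give
\[
e^{-C(\lambda(x)+\lambda(x'))}|x(0)-x'(0)|\le|x(t)-x'(t)|\le e^{C(\lambda(x)+\lambda(x'))}|x(0)-x'(0)| .
\]
Thus $x(\cdot)$ is determined by its initial point $X$, and we write $x(t)=y(t,X)$. Restricting to a
$\sigma$-compact set of curves of full measure, we obtain a Borel map $y$ on $[0,T]\times E$, where $E$ has full
measure in $\{\rh_0>0\}$. Each $y(t,\cdot)$ is injective, and it is bi-Lipschitz on
$E_j=\{X\in E;\ \lambda(y(\cdot,X))\le j\}$ with a constant $C_j$ independent of $t$.

Let $X\in E_j$ be a density point of $E_j$, and let $F(\cdot,X)$ solve $\pt F=\nabla v(t,y(t,X))F$ with $F(0)=\Id$.
Then $\det F>0$. For $X'\in E_j$, the difference $\Delta(t,X')=y(t,X')-y(t,X)-F(t,X)(X'-X)$ solves the same linear
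equation with zero initial value. Its source is the Taylor remainder of $v(t,\cdot)$ at $y(t,X)$, evaluated at
$y(t,X')$. Gronwall's inequality and the bi-Lipschitz substitution $x''=y(t,X')$ give
\[
\epsilon^{-4}\int_{E_j\cap\{|X'-X|<\epsilon\}}\sup_t|\Delta(t,X')|\,dX'\le C_j'\int_0^TR_{C_j\epsilon}(t,y(t,X))\,dt .
\]
The right-hand side tends to zero by \eqref{rem} and dominated convergence. After removing a null set from $E$,
we conclude that $F(t,X)$ is the approximate gradient of $y(t,\cdot)$ at $X$ for all $t$ and all $X\in E$.
Injectivity and the area formula then give $\rh(t,y)\det F=\rh_0$ a.e.

Along each curve, write $\zeta=(Z,\alpha)$ and define $\Fe=(\det F/\rh_0)^{1/3}Z$ and $\Fp=\Fe^{-1}F$. Since
$\pt\det F=(\dv v)\det F$, we get $\pt\Fe=(\nabla v)\Fe-\Fe L$. Hence $\pt\Fp=L\Fp$, which proves (iii).

Finally, $m(\zeta(t))\in K$ for all $t$. For a.a.\ $t$, the function $t'\mapsto\ell(t,x(t))\cdot m(\zeta(t'))$ is
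differentiable at $t'=t$ and has its maximum there. Therefore
$\ell\cdot H(z)\ell=\ell\cdot m'(z)A(z)\nabla v$ a.e.\ on $\{\rh>0\}$. Frame indifference gives
$m(RZ,\alpha)=m(Z,\alpha)$ for $R\in{\rm SO}(3)$, so $m'(z)A(z)\nabla v$ depends only on $\dev e(v)$. With
\eqref{coerc} we obtain $|\ell|\le C|\dev e(v)|$. This completes (ii) and the proof of the theorem.\hfill$\Box$

\section{Some examples}\label{s4}

\begin{example}[{\sl Isotropic perfect plasticity}]\label{ex1}
Let $k=0$ and $\LL=\Sym$. If $w$ is isotropic, then $Z^\top w'_Z$ is symmetric, and so is $H$ by \eqref{H}.
Consider the Mooney--Rivlin energy
\[
w(Z)=\tfrac12G_1(|Z|^2-3)+\tfrac12G_2(|Z^{-1}|^2-3),\qquad G_1>0,\ G_2\ge0,
\]
which is neo-Hookean for $G_2=0$. Here
\[
m(Z)=\dev\big(G_1Z^\top Z-G_2(Z^\top Z)^{-1}\big),\qquad L:H(Z)L=2G_1|ZL|^2+2G_2|LZ^{-1}|^2 .
\]
Thus (A) holds. A bound on $m(Z)$ bounds the differences of the eigenvalues of $Z^\top Z$, whose product is 1.
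So $\cZ$ is compact, with $\mathcal O={\rm GL}^+(3)$, whenever $K$ is bounded. Theorem~\ref{thm} therefore
applies to every compact convex $K\subset\Sym$ having 0 in its interior. This includes the {\it von Mises} and
{\it Tresca} criteria with an arbitrary yield stress.
\end{example}

\begin{example}[{\sl Hardening up to an ultimate stress}]
Add $\frac12h_0|\alpha|^2$ with $h_0>0$ to the energy of Example~\ref{ex1}. Then $m=(M,h_0\alpha)$, where $M$ is the
Mandel stress computed there, and (A) still holds. With $\sigma_0,q_0>0$, the compact domain
\[
K=\{(M,q)\in\Sym\times\R;\ |M|\le\sigma_0+q,\ q\le q_0\}
\]
describes isotropic hardening from the yield stress $\sigma_0$ up to $\sigma_0+q_0$. Taking $\alpha\in\Sym$ and
$K=\{(M,q);\ |M-q|\le\sigma_0,\ |q|\le q_0\}$ gives kinematic hardening with a bounded back stress.
\end{example}

\begin{example}[{\sl Anisotropic crystals with plastic spin}]
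Let $k=0$ and let $\LL$ consist of all trace-free matrices. Let $w$ be any frame-indifferent $C^3$ energy with
$w'(\Id)=0$ and with $w''(\Id)$ positive definite on $\Sym$. Take slip systems $(s_i,n_i)$, $s_i\perp n_i$, such that
the matrices $\sym(s_i\otimes n_i)$ span $\Sym$, as in face-centred cubic crystals. For $2\le q<\infty$, the
smoothed Schmid law is
\[
K=\Big\{M\in\LL;\ \sum_i|s_i\cdot Mn_i|^q\le\sigma^q\Big\}.
\]
Its boundary is of class $C^2$, and its normals are combinations of the slips $s_i\otimes n_i$. We check the
assumptions for a small critical shear stress $\sigma$.

By frame indifference it suffices to consider $Z=\Id+\mathsf E$ with $\mathsf E$ symmetric and $\det Z=1$. Then
$m(Z)=H(\Id)\dev\mathsf E+O(|\mathsf E|^2)$. The map $H(\Id)$ vanishes on skew matrices and is a positive
definite map of $\Sym$ onto itself. If $\mathcal O$ is a small fixed neighbourhood of ${\rm SO}(3)$, the spanning
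condition gives $|\mathsf E|\le C\sigma$ on $\cZ$. So $\cZ$ is compact for small $\sigma$. For $L\in N_K(m(Z))$,
\[
c\sigma|L|\le L:m(Z)\le C\sigma|\sym L|+C\sigma^2|L| .
\]
Hence $|\sym L|\ge c|L|$, and $L:H(Z)L\ge(c-C\sigma)|L|^2$. Thus (B) holds for small $\sigma$. This smallness
concerns only the ratio of the critical shear stress to the elastic moduli. Lattice rotations, volume changes,
plastic strains, and loads are unrestricted.
\end{example}

\section{Appendix: transport by Sobolev velocity fields}\label{s5}

Here $\widehat Q=(-1,T)\times\R^3$ and $v\in L^2(-1,T;H^1(\R^3;\R^3))$, with $v=0$ outside $Q$. The first lemma is
the renormalization property of DiPerna and Lions \cite{DL}; see also \cite[Chap.~6]{NS}. It follows by mollifying
in $x$, since the commutator with $v$ tends to zero in $L^1_{\rm loc}$.

\begin{lemma}[Renormalization]\label{lem-ren}
Let $f\in L^2_{\rm loc}(\widehat Q;\R^j)$ satisfy $\pt f+\dv(f\otimes v)=h\in L^1_{\rm loc}$. Let $\Phi$ be $C^1$, with bounded
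derivative, on a closed convex set containing the values of $f$. Then
\[
\pt\Phi(f)+\dv(\Phi(f)v)=\Phi'(f)\cdot h+\big(\Phi(f)-\Phi'(f)\cdot f\big)\dv v .
\]
\end{lemma}

In particular, the product rule holds for bounded functions with convective derivatives in $L^2$. Let
$0\le\rh\in L^\infty(-1,T;L^\gamma)$ solve the continuity equation. By truncation of $\Phi$ and dominated convergence,
\[
\pt(\rh\log\rh)+\dv\big((\rh\log\rh)v\big)=-\rh\dv v,\qquad\pt(\rh f)+\dv(\rh fv)=\rh\dot f
\]
for every bounded $f$ with $\dot f\in L^2$.

\begin{lemma}[Gronwall inequality along the flow]\label{lem-gron}
Let $\rh,D\in L^2(\widehat Q)$ be nonnegative and vanish for $x\notin\Omega$, and let $D=0$ for $t<0$. Suppose that
\[
\pt\rh+\dv(\rh v)=0,\qquad\pt D+\dv(Dv)=h\in L^1(\widehat Q),
\]
where $h=0$ outside $Q$ and $h\le aD$ in $Q$, with $a\ge0$ and $\rh a\in L^1(Q)$. Then $\rh D=0$ a.e.
\end{lemma}

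\begin{proof}
For $\epsilon>0$ let $\Phi=\rh D/(D+\epsilon(1+\rh))$. Its derivatives are bounded on $[0,\infty)^2$, and
\[
\partial_D\Phi=\frac{\epsilon\rh(1+\rh)}{(D+\epsilon(1+\rh))^2}\ge0,\qquad
\Phi-\rh\,\partial_\rh\Phi-D\,\partial_D\Phi=-\frac{\epsilon\rh D}{(D+\epsilon(1+\rh))^2}.
\]
Lemma~\ref{lem-ren} gives, for a.a.\ $t\in I$,
\[
\int_\Omega\Phi(\rh,D)(t)\,dx\le\int_Q\rh\,(a+|\dv v|)\,\frac{\epsilon(1+\rh)D}{(D+\epsilon(1+\rh))^2}\,dx\,dt .
\]
The last fraction is at most $1/4$ and tends to zero pointwise as $\epsilon\to0$. So the right-hand side tends to
zero, while the left-hand side increases to $\int_{\{D(t)>0\}}\rh(t)\,dx$.
\end{proof}

\end{document}
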